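\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Cur}{\mathscr{C}}
\newcommand{\Net}{\mathscr{N}}

\title[Scaling limit of the trajectories of the $UA$ model]{Scaling limit of the eigenvalue trajectories\\ of a rank-one perturbation of a unitary matrix}
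\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We follow every eigenvalue of Fyodorov's rank-one multiplicative perturbation of a unitary matrix through the whole dynamics. The trajectories converge, together with their endpoints and their lengths, to the nodal lines of the imaginary part of the Gaussian power series. At all intermediate scales their shape has one universal law, and the number of trajectories longer than $r$ is asymptotic to $\kappa/r$, with an explicit constant $\kappa=1.910\dots$ The results cover the CUE, all circular $\beta$-ensembles, independent eigenvalues, and well-distributed deterministic spectra.
\end{abstract}

\maketitle

\section*{Introduction}

A perturbation of rank one can push the spectrum of a Hermitian or unitary matrix into the complex plane, where it models the resonances of a chaotic system with one open channel (see the surveys \cite{Forrester,DR2}). When the strength of the perturbation is read as a time, one may ask for
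\begin{enumerate}[label=(\roman*)]
\item the distribution of the spectrum at a given time;
\item regions that contain the spectrum at all times;
\item the path of each individual eigenvalue: where it ends, what shape it draws, and how far it travels.
\end{enumerate}
We consider the $UA$ model of Fyodorov \cite{Fyodorov}, in the dynamical form given by Dubach and Reker \cite{DR}:
\begin{equation}\label{model}
G(t)=U\big(I_N-(1-t)vv^*\big),\qquad t\in[-1,1],
\end{equation}
with $U$ unitary and $v$ a unit vector. The eigenvalues leave the unit circle at $t=1$ and are back on it at $t=-1$. One of them, the outlier, passes through the origin at $t=0$.

Question (i) is well understood. For Haar-distributed $U$, Forrester and Ipsen \cite{FI} showed that the spectrum at time $\tau N^{-1/2}$ converges, on compact subsets of the disc, to the solutions of $F(z)=\tau$, where
\begin{equation}\label{defF}
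F(z)=\sum_{k\ge1}\xi_kz^k
\end{equation}
has independent standard complex Gaussian coefficients. The case $\tau=0$ goes back to \cite{PV,Krishnapur}, and the limit is analysed in \cite{FKP}. The convergence was extended to independent eigenvalues by Fares \cite{Fares} and to circular $\beta$-ensembles by Li, Liu and Najnudel \cite{LLN}. Limits at distance $1/N$ from the circle are studied in \cite{LV}. Question (ii) is the subject of \cite{DR} and, for the Hermitian analogue, of \cite{DE}.

Question (iii) was raised in \cite{DE,DR}, and the survey \cite{DR2} lists the shape of the trajectories among the harder problems on these models. The results above do not answer it. Outside the window $|t|=O(N^{-1/2})$ all the eigenvalues lie in a thin layer along the circle, and information on the spectrum as a set does not tell how far a given eigenvalue slides within this layer. In this paper we answer (iii) for the model \eqref{model}, at every scale above the level spacing.

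\subsection*{Definitions and notations.}
We write $\D$ for the open unit disc, $\HH$ for the upper half-plane, and $D(z,\rho)$ for an open disc. In either domain, the \emph{depth} $d(z)$ is the distance from $z$ to the boundary. Events hold \emph{with overwhelming probability} (w.o.p.) if they fail with probability $O(N^{-p})$ for every $p$. A sequence $r=r_N$ is \emph{mesoscopic} if $r\to0$ and $Nr\to\infty$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Constants $c,C$ may depend on those in our assumptions and on fixed parameters such as $p$ and $\eps$. Constants $C_0,C_1,C_2$ are absolute.

Let $\Cur$ be the separable Banach space of absolutely continuous curves $\gamma:\R\to\C$ of finite length, with norm
\[
|\gamma(0)|+L(\gamma),\qquad L(\gamma):=\int_\R|\gamma'|.
\]
Convergence in $\Cur$ implies uniform convergence, convergence of the endpoints $\gamma(\pm\infty)$, and convergence of the lengths.

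\subsection*{Assumptions and statement of results}
Let $\mu_j=\re^{\ri\theta_j}$ be the eigenvalues of $U$, let $u_j$ be unit eigenvectors, and set
\[
w_j=|\langle u_j|v\rangle|^2,\qquad m(z)=\sum_{k\ge1}\tr(U^{-k})z^k=\sum_{j=1}^N\frac{z}{\mu_j-z}.
\]

\begin{assumption}[Isotropy]\label{A1}
The spectrum of $U$ is almost surely simple. The vector $(w_j)$ is independent of the spectrum and has the Dirichlet law with all parameters equal to $\beta/2$, for a fixed $\beta>0$.
\end{assumption}

The condition on the weights holds with $\beta=2$ for any $U$, random or not, if $v$ is uniform on the complex sphere and independent of $U$.

\begin{assumption}[At most Poissonian fluctuations]\label{A2}
For every $p\ge1$, we have $\|m(z)\|_p\le C_p\sqrt{N/d(z)}$ whenever $Nd(z)\ge1$.
\end{assumption}

\begin{assumption}[Homogeneity]\label{A3}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
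\item $\E|m(z_N)|=o\big(\sqrt{N/d(z_N)}\big)$ whenever $Nd(z_N)\to\infty$. We then set $\sigma^2=2/\beta$.
\item The $\mu_j$ are independent and uniform on the circle. We then set $\sigma^2=1+2/\beta$.
\end{enumerate}
\end{assumption}

We verify the assumptions for the CUE, the COE and all circular $\beta$-ensembles in Section~\ref{sec_beta}, and for independent and deterministic spectra in the Appendix.

Label the eigenvalues $\la_1(t),\dots,\la_N(t)$ of $G(t)$ continuously in $t$, with $\la_1(0)=0$. Collisions almost surely do not occur for $N\ge5$ \cite{DR}, and our proofs apply to any continuous labelling. We extend each $\la_j$ by constants outside $[-1,1]$, and set
\[
L_j=L(\la_j),\qquad d_j=1-|\la_j(0)|.
\]
Our first result describes the whole system at the macroscopic scale.

\begin{theorem}[Scaling limit]\label{thm_macro}
Almost surely, $\{\Im F=0\}$ is a disjoint union of analytic curves $\gamma_a\in\Cur$, indexed by the zeros $a$ of $F$, with $\gamma_a(0)=a$ and $F(\gamma_a(\tau))=\tau$ for all $\tau\in\R$. Each joins two distinct points of $\partial\D$, and only finitely many are longer than any given $\eps>0$.

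Under Assumptions \ref{A1}--\ref{A3}, let $\gamma_j^N(\tau)=\la_j(\sigma\tau/\sqrt N)$. For every bounded continuous $\psi:\Cur\to\R$ that vanishes on $\{L\le\eps\}$ for some $\eps>0$,
\[
\Big(\gamma_1^N,\ \sum_{j=1}^N\psi(\gamma_j^N)\Big)\xrightarrow[N\to\infty]{d}\Big(\gamma_0,\ \sum_{a}\psi(\gamma_a)\Big)\qquad\text{in }\Cur\times\R.
\]
\end{theorem}

In particular, the starting point of the outlier, its final point and the distance it covers have a universal joint limit law.

Most trajectories are small, and we magnify them as follows. Write $\la_j(0)=(1-d_j)\om_j$ with $|\om_j|=1$. The \emph{shape} $\Gamma_j\in\Cur$ of the $j$-th trajectory is defined by
\begin{equation}\label{shape}
\la_j\big(\sigma\tau/\sqrt{Nd_j}\big)=\om_j\big(1+\ri d_j\Gamma_j(\tau)\big),
\end{equation}
so that $\Gamma_j(0)=\ri$. Let
\[
\kappa:=\int_0^{\pi/2}\sqrt{1+\sin^2\theta}\,\dd\theta=1.910\dots
\]

\begin{theorem}[Law of shapes and lengths]\label{thm_meso}
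There is a random curve $\Gamma\in\Cur$, whose law depends neither on $U$ nor on $\beta$, such that the following holds under Assumptions \ref{A1}--\ref{A3} for every mesoscopic $r$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi(s,\gamma)$ is bounded and continuous on $(0,\infty)\times\Cur$, and vanishes for $s$ outside a compact subset of $(0,\infty)$, then
\[
r\sum_{j=1}^N\psi(d_j/r,\Gamma_j)\longrightarrow\int_0^\infty\E\,\psi(s,\Gamma)\,\frac{\dd s}{2s^2}\qquad\text{in }L^2.
\]
\item With $\kappa'=\frac12\E|\Gamma(+\infty)-\Gamma(-\infty)|\in(0,\kappa)$, we have in $L^1$
\[
r\,\#\{j:L_j>r\}\longrightarrow\kappa,\qquad r\,\#\{j:|\la_j(1)-\la_j(-1)|>r\}\longrightarrow\kappa'.
\]
\item The total length satisfies $(\log N)^{-1}\sum_jL_j\to\kappa$ in probability.
\end{enumerate}
\end{theorem}

Thus an eigenvalue picked at random travels farther than $\ell/N$ with probability $(\kappa+o(1))/\ell$, throughout the range $1\ll\ell\ll N$. The curve $\Gamma$ is the nodal line through a typical zero of a Gaussian analytic function on $\HH$; see \eqref{palm}.

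Our third result bounds all the trajectories at all times. It shows that the single number $d_j$ fixes, up to a factor $N^\eps$, both the depth of $\la_j(t)$ and the length that remains to be travelled, as long as these exceed $1/N$.

\begin{theorem}[Rigidity]\label{thm_rigid}
Let $h_j(t)=\frac1N+\min\big(d_j,\frac1{Nt^2}\big)$. Under Assumptions \ref{A1} and \ref{A2}, for every $\eps>0$, it holds w.o.p.\ that for all $j$ and all $t\in[-1,1]$,
\[
d(\la_j(t))+\frac1N\ge N^{-\eps}h_j(t),\qquad \int_{|t|\le|s|\le1}|\la_j'(s)|\,\dd s\le N^{\eps}h_j(t).
\]
\end{theorem}

\subsection*{An overview of the method: monotonicity and anti-concentration.}
As in \cite{DR}, the trajectories are the curves on which a random analytic function $F_N$ is real. This function has size about $y^{-1/2}$ at depth $y$, and it is monotone along each trajectory. The trajectories have total length of order one in every dyadic band of depths, so we must show that a single one takes only a small share of it.

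Cover the band at depth $y$ by discs of radius comparable to $y$. If one trajectory crosses many of them, monotonicity forces $F_N$ to vary very little along one of the crossings. By analyticity, $F_N$ is then almost constant on a whole disc, and an anti-concentration bound makes this very unlikely. The argument stops slightly above depth $1/N$. The remaining layer is handled by a deterministic estimate that uses the positivity of the weights $w_j$. This gives Theorem \ref{thm_layer}, from which the three results are derived. The value of $\kappa$ comes from the affine invariance of the local limit, which turns the mean length of the whole nodal set into the mean length of one curve.

Monotonicity along a curve was used to exclude long gradient lines of a random potential by Nazarov, Sodin and Volberg \cite{NSV}. Bounds on nodal length in terms of growth, such as Lemma \ref{lem_nodal}, are classical \cite{DF,Dong}, as is the qualitative question of whether level curves end at boundary points \cite{MacLane,Hornblower}. Mean total lengths of random level curves of polynomials are computed in \cite{LR}.

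\subsection*{Plan of the paper.}
Section \ref{sec_traj} contains the estimates on individual trajectories and the proof of Theorem \ref{thm_rigid}. In Section \ref{sec_limit} we construct the limit curves and prove Theorems \ref{thm_macro} and \ref{thm_meso}. Section \ref{sec_beta} and the Appendix verify the assumptions.

\section{Study of individual trajectories}\label{sec_traj}

\subsection{Deterministic properties}
Put
\[
b_j(z)=\frac z{\mu_j-z},\qquad P_j(z)=1+2\Re b_j(z)=\frac{1-|z|^2}{|\mu_j-z|^2},
\]
and
\[
\W(z)=v^*(I_N-zU^*)^{-1}v=1+\sum_jw_jb_j(z),\qquad F_N=\sqrt N(\W-1),\qquad B=1-\frac1\W.
\]
Since $\Re\W=\frac12+\frac12\sum_jw_jP_j$, we have $|\W|>\frac12$ and $|B|<1$ on $\D$, and $|B|=1$ on $\partial\D$. The determinant identity used in \cite{DR} reads
\[
\det(G(t)-z)=\det(U-z)\,\W(z)\,\big(t-B(z)\big).
\]
When the spectrum is simple and all $w_j>0$, the polynomial $\det(U-z)\W(z)$ has no zero in $\overline\D$. The eigenvalues of the contraction $G(t)$ are therefore the solutions of $B(z)=t$, and
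\begin{equation}\label{level}
B(\la_j(t))=t,\qquad F_N(\la_j(t))=\frac{\sqrt N\,t}{1-t},\qquad -1<t<1.
\end{equation}
These solutions are simple for all but finitely many $t$. Hence the trajectories are simple, piecewise analytic arcs that share at most finitely many points.

We first bound the length of a nodal set by the growth of the function.

\begin{lemma}\label{lem_nodal}
Let $\phi$ be non-constant and meromorphic on $D(a,2\rho)$, and let $Q$ be a non-zero polynomial of degree $n$ such that $Q\phi'$ is holomorphic and bounded there. Then $\{\Im\phi=0\}\cap D(a,\rho)$ has length at most $C\rho(1+n+A)$, where $C$ is absolute and
\[
A=\log\frac{\sup_{D(a,2\rho)}|Q\phi'|}{\sup_{D(a,\rho)}|Q\phi'|}.
\]
\end{lemma}

\begin{proof}
We may take $a=0$ and $\rho=1$. Let $D'=D(0,\frac32)$. The function $u=\log(\sup|Q\phi'|/|Q\phi'|)$ is the sum of a non-negative harmonic function on $D(0,2)$ and of the Green functions with poles at the zeros of $Q\phi'$. Each summand $u_*$ satisfies $\int_{D'}|\nabla u_*|\le Cu_*(z_0)$ for all $z_0\in\D$. Indeed, for a pole in $D(0,\frac74)$ the integral is bounded above and $u_*(z_0)$ is bounded below, and in the other cases this is Harnack's inequality. Hence $\int_{D'}|\nabla u|\le CA$. Since $\int_{D'}|Q'/Q|\le Cn$, we get
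\[
\int_{D'}|\phi''/\phi'|\le C(n+A).
\]
The unit vector field $\mathbf n=\nabla\Im\phi/|\nabla\Im\phi|$ satisfies $|\mathrm{div}\,\mathbf n|\le|\nabla\arg\phi'|=|\phi''/\phi'|$. Take a smooth $0\le\chi\le1$, compactly supported in $D'$ and equal to $1$ on $\D$. Apply the divergence theorem to $\chi\mathbf n$ on $\{\Im\phi>0\}$, after removing small discs around the zeros and poles of $\phi'$. Their boundaries contribute nothing in the limit, as $|\mathbf n|=1$. The outer normal on $\{\Im\phi=0\}$ is $-\mathbf n$, so
\[
\int_{\{\Im\phi=0\}}\chi\,|\dd z|\le\int|\nabla\chi|+\int_{D'}|\phi''/\phi'|.\qedhere
\]
\end{proof}

For $\om\in\partial\D$, let $n(\om,\rho)$ be the number of $\mu_j$ in $D(\om,\rho)$. From $\sum_jP_j=N+2\Re m$ we get
\begin{equation}\label{count}
n(\om,16d)\le Cd\,\big(N+|m((1-d)\om)|\big),\qquad 0<d\le1.
\end{equation}

\begin{lemma}\label{lem_boundary}
For $\om\in\partial\D$ and $\rho\le4$, the trajectories have total length at most $C\rho\,(1+n(\om,4\rho))$ inside $D(\om,\rho)$, with $C$ absolute.
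\end{lemma}

\begin{proof}
Let $n=n(\om,4\rho)$, let $Q(z)=\prod((z-\mu_j)/\rho)^2$ be the product over these $n$ eigenvalues, and let $\Sigma=\sum_{j=1}^Nw_j(\rho+|\om-\mu_j|)^{-2}$. Bounding $\W'(z)=\sum_jw_j\mu_j(\mu_j-z)^{-2}$ term by term gives $|Q\W'|\le C^{n+1}\Sigma$ on $D(\om,2\rho)$. On the unit circle the terms cannot cancel, because
\[
z\W'(z)=-\sum_j\frac{w_j}{|\mu_j-z|^2},\qquad|z|=1.
\]
So $|\W'|\ge\Sigma$ on the arc $\partial\D\cap D(\om,\rho)$. The mean of $\log|Q|$ over this arc is at least $-Cn$, so $|Q\W'|\ge\re^{-Cn}\Sigma$ at one of its points. Lemma \ref{lem_nodal} with $\phi=\W$ concludes.
\end{proof}

We now turn to a single curve. Let $f$ be holomorphic on $\Omega=\D$ or $\HH$. A \emph{nodal arc} of $f$ is a path in $\Omega$ along which $f$ is real and strictly increasing. By \eqref{level}, the trajectories are nodal arcs of $F_N$. Let $D_z=D(z,d(z)/8)$. For $K\ge2$, we call a point $z$ of depth $d$ \emph{$K$-regular} if
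\begin{equation}\label{regular}
\sup_{D(z,3d/4)}|f|\le\frac K{\sqrt d}\qquad\text{and}\qquad\sup_{D_z}|f-f(z)|\ge\frac1{K\sqrt d}.
\end{equation}
When $f=F_N$, we also require $|m(z)|\le N$.

For dyadic $y\in2^{\mathbb Z}$, let $\Omega_y=\{y/2<d\le y\}$, and fix a maximal $y/20$-separated subset $\Net_y$ of $\Omega_y$. As $z$ ranges over $\Net_y$, the discs $D_z$ cover $\Omega_y$ and the discs $D(z,10y)$ have bounded overlap. A disc of radius $R\ge y$ contains $O(R/y)$ points of $\Net_y$. If $\Omega=\D$ and $y\le\frac1{16}$, the discs $D(z/|z|,2y)$ cover $\{d\le y\}$.

We use the two-constants theorem in the following form. Suppose that $\phi$ is holomorphic on a disc with $|\phi|\le M$, and that $|\phi|\le\eta\le M$ on a compact arc. If Brownian motion from $u$ hits the arc before leaving the disc with probability at least $c$, then $|\phi(u)|\le M(\eta/M)^c$.

\begin{proposition}\label{prop_arc}
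There is an absolute $C_0$ such that the following holds for every nodal arc $\gamma$ of $f$, every $K\ge2$ and every dyadic $y$.
\begin{enumerate}[label=(\roman*)]
\item Let $z$ be $K$-regular, of depth $d$. If $\gamma$ meets $D_z$ and is not contained in $D(z,d/2)$, then $f$ increases by at least $K^{-C_0}d^{-1/2}$ along a subarc contained in $\overline{D}(z,d/2)$.
\item The length of $\gamma$ in the union of the discs $D_z$, over all $K$-regular $z\in\Net_y$, is at most $K^{C_0}y$.
\item Let $f=F_N$ and $\frac1N\le y\le\frac1{16}$. The length of $\gamma$ in the union of the discs $D(z/|z|,2y)$, over all $K$-regular $z\in\Net_y$, is at most $(KNy)^{C_0}y$.
\end{enumerate}
\end{proposition}

\begin{proof}
All constants in this proof are absolute.

(i) Some subarc crosses the annulus $\{d/4\le|u-z|\le d/2\}$. Let $u_0$ be one of its points and $\eta d^{-1/2}$ the increment of $f$ along it. With probability at least $c$, Brownian motion from any point of $D_z$ closes a loop around $z$ within the annulus before leaving $D(z,3d/4)$, and so hits the subarc. The two-constants theorem gives $|f-f(u_0)|\le2K(\eta/2K)^cd^{-1/2}$ on $D_z$. By \eqref{regular}, $K^{-1}\le4K(\eta/2K)^c$, whence $\eta\ge K^{-C}$.

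(ii) At a regular point, $\sup_{D(z,d/2)}|f'|\le4Kd^{-3/2}$ and $\sup_{D_z}|f'|\ge K^{-1}d^{-3/2}$. By Lemma~\ref{lem_nodal}, the nodal set has length at most $Cy\log K$ in $D_z$. It remains to count the regular discs that $\gamma$ meets. Only boundedly many of the $D(z,d/2)$ can contain $\gamma$. For each of the others, (i) provides a subarc whose image under $f$ is an interval of length at least $K^{-C}y^{-1/2}$ inside $[-2Ky^{-1/2},2Ky^{-1/2}]$. The subarcs have bounded overlap and $f$ is injective on $\gamma$, so the intervals have bounded overlap. Their number is therefore at most $K^C$.

(iii) Let $\om=z/|z|$. By Lemma \ref{lem_boundary} and \eqref{count}, the nodal set has length at most $CNy^2$ in $D(\om,2y)$. Again we count the discs met by $\gamma$, discarding the boundedly many for which $\gamma\subset D(\om,4y)$. For each of the others, a subarc crosses the half-annulus $\D\cap\{2y\le|u-\om|\le4y\}$ and separates its two sides on $\partial\D$.

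Brownian motion from $D_z$ reaches $D((1-3y)\om,y/2)$ before $\partial\D$ with probability at least $c$. From there it leaves the half-annulus through either prescribed side with probability at least $c$, and one of these two exits forces it to hit the subarc. Let $\eta\le2$ be the increment of $B$ along the subarc. Since $|B|<1$, the two-constants theorem in $\D$ gives $|B-B(z)|\le4(\eta/2)^c$ on $D_z$. On this disc $|\W|\le1+K(Ny/2)^{-1/2}\le2K$, and
\[
F_N(u)-F_N(z)=\sqrt N\,\W(u)\W(z)\big(B(u)-B(z)\big).
\]
So \eqref{regular} yields $\eta\ge(KNy)^{-C}$. Along $\gamma$, the function $B$ increases within $(-1,1)$, and the subarcs have bounded overlap. Their number is therefore at most $(KNy)^C$.
\end{proof}

\subsection{Regular points and Gaussian limits}
We write $w_j=X_j/S$, where the $X_j$ are independent gamma variables of shape $\beta/2$ and mean $1$, independent of the spectrum, and $S=\sum_jX_j$. Then $F_N=(N/S)\widetilde F$, with
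\begin{equation}\label{tilde}
\widetilde F=\frac1{\sqrt N}\sum_jX_jb_j=\frac m{\sqrt N}+\frac1{\sqrt N}\sum_j(X_j-1)b_j.
\end{equation}

\begin{proposition}\label{prop_regular}
Under Assumptions \ref{A1} and \ref{A2}, for all $p\ge1$, $K\ge2$ and $z\in\D$,
\begin{equation}\label{irregular}
\PP(z\text{ is not $K$-regular for }F_N)\le C_p\big(K^{-p}+(Nd(z))^{-p}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $d=d(z)$. We may assume that $Nd$ is large. The events $|m(z)|>N$ and $S\notin[N/2,2N]$ have probability $O((Nd)^{-p})$, so it suffices to treat the two conditions \eqref{regular} for $\widetilde F$.

We have $\sum_j|b_j(u)|^2\le(N+2|m(u)|)/d(u)$. The Marcinkiewicz--Zygmund inequality, applied conditionally on the spectrum, and Assumption \ref{A2} give
\begin{equation}\label{moment}
\|\widetilde F(u)\|_p\le C_p\,d(u)^{-1/2}\qquad\text{if }Nd(u)\ge1.
\end{equation}
By subharmonicity, the supremum of $|\widetilde F|^p$ on $D(z,3d/4)$ is at most a constant times its mean on $D(z,7d/8)$. Markov's inequality then settles the first condition.

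For the second, fix an integer $q\ge p$. The map $\phi(w)=(w+z)/(1+\bar zw)$ sends $\overline D(0,\frac1{20})$ into $D_z$. With $\nu_j=\phi^{-1}(\mu_j)$ and $P_j=P_j(z)$, a direct computation gives
\[
b_j(\phi(w))=b_j(z)+P_j\sum_{l\ge1}\bar\nu_j^{\,l}w^l,\qquad P_j=\frac{|1+\bar z\nu_j|^2}{1-|z|^2}\le\frac2d.
\]
The measure $\varrho=\frac1N\sum_jP_j\delta_{\nu_j}$ has mass $1+2\Re m(z)/N$. For $l\ge1$, its $l$-th Fourier coefficient is the $l$-th Taylor coefficient of $m\circ\phi/N$. Fix a small $\eta_q>0$. By Cauchy's formula and Assumption \ref{A2}, outside an event of probability $O((Nd)^{-p})$, the Fourier coefficients of $\varrho$ of order at most $2q+1$ are within $\eta_q$ of those of the uniform probability measure. We condition on a spectrum with this property.

Let $V\in\C^q$ consist of the Taylor coefficients of orders $1,\dots,q$ of $\sqrt d\,\widetilde F\circ\phi$. For $x\in\C^q$,
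\[
\Re\sum_l\bar x_lV_l=\sum_ja_jX_j,\qquad a_j=\sqrt{d/N}\,P_j\,\pi_x(\nu_j),\qquad\pi_x(\nu)=\Re\sum_{l=1}^q\bar x_l\bar\nu^{\,l}.
\]
We have $a_j^2\le A^2:=4q|x|^2/(Nd)$, and
\[
\sum_ja_j^2=\frac1{1+|z|}\int|1+\bar z\nu|^2\pi_x(\nu)^2\,\dd\varrho(\nu)\ge c_q|x|^2.
\]
Indeed, the integrand is a trigonometric polynomial of degree at most $2q+1$, with coefficients $O(|x|^2)$. By compactness, its mean on the circle is at least a constant times $|x|^2$, uniformly in $z\in\overline\D$. It is thus enough to take $\eta_q$ small.

By concavity of $s\mapsto\log(1+4s/\beta^2)$ on $[0,A^2]$, the characteristic function of $V$ has modulus
\[
\prod_j\Big(1+\frac{4a_j^2}{\beta^2}\Big)^{-\beta/4}\le\Big(1+\frac{4A^2}{\beta^2}\Big)^{-\frac{\beta}{4A^2}\sum_ja_j^2}\le\Big(1+\frac{c_q|x|^2}{Nd}\Big)^{-c_qNd}.
\]
The right side decreases with $Nd$ and is integrable on $\C^q$ for large $Nd$. So $V$ has a density bounded by a constant $C_q$. If the second condition in \eqref{regular} fails for $\widetilde F$, Cauchy's estimates give $|V|\le C_q/K$. This has probability $O(K^{-2q})$.
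\end{proof}

Let $g$ be the centred Gaussian analytic function on $\HH$ with
\[
\E\,g(\zeta)\overline{g(\zeta')}=\frac{\ri}{\zeta-\bar\zeta'},\qquad\E\,g(\zeta)g(\zeta')=0.
\]
It is \emph{affine invariant}: $\sqrt s\,g(x+s\,\cdot)$ has the law of $g$ for all $x\in\R$ and $s>0$. The first assertion below is known for the main examples \cite{FI,Fares,LLN}.

\begin{proposition}\label{prop_clt}
Under Assumptions \ref{A1}--\ref{A3}, $F_N/\sigma$ converges in law to $F$, locally uniformly on $\D$. If $r$ is mesoscopic and $\om\in\partial\D$, then
\[
\zeta\longmapsto\sigma^{-1}\sqrt r\,F_N\big(\om(1+\ri r\zeta)\big)
\]
converges in law to $g$, locally uniformly on $\HH$. For two distinct values of $\om$, the convergence holds jointly and the limits are independent.
\end{proposition}

\begin{proof}
Put $r=1$ in the first regime. Since $S/N\to1$, we may work with $\sqrt r\widetilde F$, which is tight by \eqref{moment} and subharmonicity. It remains to identify the limit at finitely many points, all of depth comparable to $r$.

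In case (a), the term $m/\sqrt N$ in \eqref{tilde} is negligible. Given the spectrum, the other term is a sum of independent centred variables, and $X_j$ has variance $\sigma^2$. Partial fractions give
\[
\sum_jb_j(z)\overline{b_j(z')}=\frac{z\bar z'}{1-z\bar z'}\big(N+m(z)+\overline{m(z')}\big),\qquad\sum_jb_j(z)b_j(z')=\frac{z'm(z)-zm(z')}{z-z'}.
\]
Multiply both by $r/N$. By Assumption \ref{A2}, and Cauchy's formula when $z=z'$, the second expression tends to $0$ and the first equals $rz\bar z'/(1-z\bar z')+o(1)$, in probability. This kernel is the covariance of $F$ when $r=1$. In the second regime it tends to $\ri/(\zeta-\bar\zeta')$ for two points near the same $\om$, and to $0$ otherwise. Lyapunov's condition holds because $\frac rN|b_j|^2\le C/(Nr)$.

In case (b), the terms $X_jb_j$ are independent, identically distributed and centred. We have $\E X_j^2=\sigma^2$, $\E\,b_j(z)\overline{b_j(z')}=z\bar z'/(1-z\bar z')$ and $\E\,b_j(z)b_j(z')=0$. Lyapunov's theorem applies in the same way, without conditioning.
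\end{proof}

The conditions \eqref{regular} are closed under locally uniform convergence. Passing to the limit in \eqref{irregular}, and using affine invariance to reduce to the point $\ri$ in the case of $g$, we obtain
\begin{equation}\label{irregular_limit}
\PP(z\text{ is not $K$-regular for }f)\le C_pK^{-p},\qquad f\in\{F,g\},
\end{equation}
uniformly in $z$. In other words, \eqref{irregular} holds for $F$ and $g$ with $N=\infty$.

\subsection{Estimates on the trajectories near the boundary}
The next theorem is the central estimate of the paper. Both the bound and its probability depend only on the scales $h$ and $R$, and not on $N$.

\begin{theorem}\label{thm_layer}
Let $f=F_N$, under Assumptions \ref{A1} and \ref{A2}, or let $f\in\{F,g\}$ and $N=\infty$. Let $\om\in\partial\Omega$ and $0<h\le R$, with $h\ge1/N$, and with $R\le4$ if $\Omega=\D$. For all $\eps\in(0,1)$ and $p\ge1$, the following holds with probability at least $1-C(h/R)^p$.
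\begin{enumerate}[label=(\roman*)]
\item Every nodal arc has length at most $h(R/h)^\eps$ inside $D(\om,R)\cap\{d\le h\}$.
\item Every nodal arc through a zero of $f$ in $D(\om,R/2)\cap\{d\le h\}$ has total length at most $h(R/h)^\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\delta>0$ small in terms of $\eps$. We may assume that $R/h$ is large, and then so is $NR\ge R/h$. Let $y_0$ be the dyadic number with $(NR)^\delta\le Ny_0<2(NR)^\delta$, or $y_0=0$ if $N=\infty$. For $0<s<1$, the function $x\mapsto x(R/x)^s$ is increasing. Therefore
\begin{equation}\label{monotone}
N^{-1}(NR)^s\le h'(R/h')^s\qquad\text{for all }h'\ge1/N.
\end{equation}
In particular $y_0\le2h(R/h)^\delta\le\sqrt{hR}$, and $y_0\le\frac1{16}$.

Let $K_y=(R/y)^\delta$. Let $\mathcal E$ be the event that every point of $\Net_y\cap D(\om,2R)$ is $K_y$-regular, for all dyadic $y\in[y_0,\sqrt{hR}]$. By \eqref{irregular} or \eqref{irregular_limit} with a large exponent $q$,
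\[
\PP(\mathcal E^c)\le C\sum_y\frac Ry\Big[\Big(\frac yR\Big)^{\delta q}+(Ny)^{-q}\Big]\le C\Big(\frac hR\Big)^{\frac{\delta q-1}2}+C(NR)^{1-\delta q}\le C\Big(\frac hR\Big)^p.
\]
We work on $\mathcal E$. Let $h\le h'\le\frac12\sqrt{hR}$. By Proposition \ref{prop_arc}(ii) and (iii), and then \eqref{monotone}, the length of a nodal arc in $D(\om,R)\cap\{d\le h'\}$ is at most
\begin{equation}\label{layer}
\sum_{y_0<y<2h'}K_y^{C_0}y+(K_{y_0}Ny_0)^{C_0}y_0\le h'(R/h')^{C_1\delta}.
\end{equation}
The second term is absent if $N=\infty$. Taking $h'=h$ proves (i).

For (ii), let $a$ be the zero, and let $\gamma$ be the largest subarc through $a$ that stays in $D(\om,R)$. Put $K=(R/h)^\delta$. Let $y$ be the least dyadic number with $y\ge\max(4h,y_0)$, and $y'$ the least one with $y'>2K^{2C_0+2}y$. Then $y'\le h(R/h)^{C_2\delta}\le\frac12\sqrt{hR}$, and the net points of levels $y$ and $y'$ in $D(\om,2R)$ are $K$-regular.

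Follow $\gamma$ from $a$ in either direction, so that $|f|$ increases, and suppose that it reaches depth $y'$. It first passes through a point $u$ of depth $y$, and $u\in D_z$ for some $z\in\Net_y$. All points of $D(z,d(z)/2)$ have depth greater than $y/4\ge h$, so this disc does not contain $a$. By Proposition \ref{prop_arc}(i), $|f(u)|\ge K^{-C_0}y^{-1/2}$. But at depth $y'$, regularity gives
\[
|f|\le K(y'/2)^{-1/2}<K^{-C_0}y^{-1/2},
\]
a contradiction. Hence $\gamma\subset\{d\le y'\}$, and by \eqref{layer} its length is at most $h(R/h)^{(C_1+C_2)\delta}$. This is less than $R/2$, so $\gamma$ is the whole arc.
\end{proof}

To count trajectories we also need moment bounds.

\begin{lemma}\label{lem_counts}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and fix $\alpha\in(0,1]$. The variable
\[
Z=\#\{j:\la_j(0)\in D(\om,r),\ L_j>\alpha r\}
\]
is bounded in every $L^p$, uniformly in $N$, $\om\in\partial\D$ and $r\in[2/N,2]$. Moreover, for such $r$, for $y\ge1/N$ and for $\frac1{Nr}\le\delta\le\frac12$,
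\begin{equation}\label{tails}
\E\#\{j:d_j>y\}\le\frac Cy,\qquad\E\#\{j:d_j\le\delta r,\ L_j>r\}\le\frac{C\delta}r.
\end{equation}
\end{lemma}

\begin{proof}
Each trajectory counted by $Z$ has length at least $\alpha r$ inside $D(\om,2r)$. Lemma \ref{lem_boundary}, \eqref{count} and Assumption \ref{A2} thus give $\|Z\|_p\le CNr$ for every $p$.

Let $k\le\sqrt{Nr}$ be large. We apply Theorem \ref{thm_layer}(ii) with $R=2r$, $h=r/k$ and $\eps=\frac12$. Outside an event of probability $O(k^{-q})$, every counted trajectory has $d_j>r/k$. The set $D(\om,r)\cap\{d>r/k\}$ is covered by $O(k)$ discs $D_z$ with $Nd(z)\ge k/2$. Their centres are all $k$-regular outside an event of probability $O(k^{-q})$, and then each disc holds $O(\log k)$ zeros of $F_N$ by Jensen's formula. So $\PP(Z>k^2)=O(k^{-q})$ for every $q$. Equivalently, $\PP(Z>x)\le C_qx^{-q}$ for $1\le x\le Nr$ and every $q$. The moment bound follows, since
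\[
\E[Z^p;Z>Nr]\le\|Z\|_{2p}^p\,\PP(Z>Nr)^{1/2}\le C.
\]

The set $\{d\le r/2\}$ is covered by $O(1/r)$ discs $D(\om,r)$. As $L_j\ge2d_j$, we get $\E\#\{j:r/4<d_j\le r/2\}\le C/r$, and a dyadic sum gives the first bound in \eqref{tails}. By Theorem \ref{thm_layer}(ii) with $R=2r$, $h=\delta r$ and $\eps=\frac12$, each disc contributes to the second count with probability $O(\delta^2)$. The Cauchy--Schwarz inequality gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
It suffices to prove the bounds with $N^{O(\eps)}$ in place of $N^\eps$, for small $\eps$. The following two facts hold w.o.p. First, by Proposition \ref{prop_regular}, all points of $\Net_y$ with $y\ge N^{\eps-1}$ are $N^\eps$-regular. Second, the conclusions of Theorem \ref{thm_layer} hold with $R=4$ for all dyadic $h\in[N^{-1},N^{-\eps}]$. Using Proposition \ref{prop_arc}(ii) for the deeper bands, we find that every $L_j$ is at most $N^{O(\eps)}$. Consequently, for all $h\ge1/N$, each trajectory has length at most $N^{O(\eps)}h$ in $\{d\le h\}$, and $L_j\le N^{O(\eps)}(d_j+1/N)$.

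Let $u=\la_j(s)$ have depth at least $N^{\eps-1}$. By regularity and \eqref{level},
\begin{equation}\label{time}
|F_N(u)|\le2N^\eps d(u)^{-1/2},\qquad\tfrac12\le|\W(u)|\le3N^\eps,\qquad\sqrt N|s|=\frac{|F_N(u)|}{|\W(u)|}.
\end{equation}
It follows that $d(\la_j(s))\le16N^{2\eps}/(Nt^2)$ for all $|s|\ge|t|$. Together with the previous paragraph, this proves the upper bound.

For the lower bound, let $y$ be the least dyadic number with $y\ge\max(d(\la_j(t)),N^{\eps-1})$. We must show that $h_j(t)\le N^{O(\eps)}y$. This is clear if $d_j\le2y$. Otherwise $u=\la_j(s)$ has depth $y$ for some $s$ between $0$ and $t$. Then $u\in D_z$ with $z\in\Net_y$, and $\la_j(0)\notin D(z,d(z)/2)$. Proposition \ref{prop_arc}(i) gives $|F_N(u)|\ge N^{-C_0\eps}y^{-1/2}$. By \eqref{time}, $1/(Nt^2)\le1/(Ns^2)\le N^{O(\eps)}y$.
\end{proof}

\section{The scaling limits}\label{sec_limit}

\subsection{Nodal lines of the limit functions}
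We use three standard facts on Gaussian fields.
\begin{itemize}
\item A smooth random map from a planar domain to $\R^3$, whose one-point densities are locally uniformly bounded, almost surely has no zero (Bulinskaya's lemma, \cite[Ch.~6]{AW}).
\item For a smooth real Gaussian field $u$ with $(u,\nabla u)$ non-degenerate, the mean length of $\{u=0\}$ per unit area at $z$ is the density of $u(z)$ at $0$ times $\E[\,|\nabla u(z)|\mid u(z)=0\,]$ (the Kac--Rice formula, \cite[Ch.~6]{AW}).
\item The zeros of a centred Gaussian analytic function $f$ have intensity $\frac1{4\pi}\Delta\log\E|f|^2$ (the Edelman--Kostlan formula, \cite[Sec.~2.4]{HKPV}).
\end{itemize}

\begin{lemma}\label{lem_KR}
At the point $x+\ri y$, the zeros of $g$ have intensity $1/(4\pi y^2)$, and the mean length of $\{\Im g=0\}$ per unit area is $\kappa/(2\pi y)$.
\end{lemma}

\begin{proof}
The first claim follows from $\E|g|^2=1/(2y)$. For the second, we may take $y=\frac12$ by scaling. There $\E|g|^2=1$, $\E g'\bar g=\ri$ and $\E|g'|^2=2$, so $g'=\ri g+\xi$ with $\xi$ an independent standard complex Gaussian. The density of $\Im g$ at $0$ is $\pi^{-1/2}$. Given $\Im g=0$, the real and imaginary parts of $g'$ are independent, with variances $\frac12$ and $1$. In polar coordinates, the conditional mean of $|\nabla\Im g|=|g'|$ is
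\[
\frac1{\sqrt2}\cdot\sqrt{\frac\pi2}\cdot\frac2\pi\int_0^{\pi/2}\sqrt{\cos^2\theta+2\sin^2\theta}\,\dd\theta=\frac\kappa{\sqrt\pi}.
\]
The product is $\kappa/\pi$, as claimed.
\end{proof}

\begin{proposition}\label{prop_curves}
Let $f=F$ or $f=g$. Almost surely, $f'$ does not vanish on $\{\Im f=0\}$, and this set is a disjoint union of analytic curves $\gamma_a\in\Cur$, indexed by the zeros of $f$, with $\gamma_a(0)=a$ and $f(\gamma_a(\tau))=\tau$. The endpoints of each curve are two distinct points of $\partial\Omega$.
\end{proposition}

\begin{proof}
The vector $(\Im f(z),f'(z))\in\R^3$ is non-degenerate, except for $f=F$ and $z=0$, where $F'(0)=\xi_1\ne0$. Bulinskaya's lemma gives the first claim. Each component of the nodal set is then an analytic curve on which $f$ is strictly monotone. It leaves every compact subset of $\Omega$ at both ends.

\emph{All components are bounded.} Only $g$ needs an argument. By Theorem \ref{thm_layer}(i), with probability tending to one as $R\to\infty$, every component has length at most $2\sqrt R$ in $D(0,2R)\cap\{d\le2\}$. An unbounded component that meets $D(0,R)$ then has length at least $R/2$ in $D(0,2R)\cap\{d>2\}$. The mean nodal length in this region is $O(R\log R)$ by Lemma \ref{lem_KR}. So, with probability tending to one, there are at most $\log^2R$ such components, and their total length in $D(0,R)\cap\{d\le2\}$ is at most $2\sqrt R\log^2R$.

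Let $\ell_k$ be the length of the unbounded components in $[k,k+1)\times(0,2]$. The $\ell_k$ have a common law, and we have shown that the Ces\`aro means of $\min(\ell_k,1)$ tend to $0$ in probability. Taking expectations gives $\ell_k=0$ almost surely. By scaling, there is no unbounded component at any height.

\emph{Length and range.} By Theorem \ref{thm_layer}(i) with $R$ fixed and $h\to0$, all bounded components have finite length. Each end therefore converges to a point of $\partial\Omega$. Fix $\delta\le\frac14$ with $C_0\delta\le\frac14$. By \eqref{irregular_limit} and the Borel--Cantelli lemma, the points of $\Net_y$ in any bounded set are $y^{-\delta}$-regular for all small $y$. An end of a component meets $\Omega_y$ for all small $y$. By Proposition~\ref{prop_arc}(i), $f$ varies by at least $y^{-1/4}$ along it. Hence $f$ maps each component onto $\R$, which gives the parametrisation. We also see that $|f|=O(d^{-3/4})$ on bounded sets.

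\emph{The endpoints are distinct.} Otherwise a curve and its endpoint $\om$ bound a Jordan domain $O\subset\Omega$. The function $u=|\Im f|\mathbf 1_O$ is subharmonic on $\Omega$, and vanishes near every boundary point other than $\om$. Transport it to $\HH$ by a M\"obius map sending $\om$ to $\infty$. It then vanishes on $\R$, and $u(\rho\re^{\ri\theta})=O((\rho/\sin\theta)^{3/4})$ for large $\rho$. In the half-disc of radius $\rho$, the harmonic measure from a fixed point $w$ has density $O(1/\rho)$ with respect to $\dd\theta$ on the semicircle. So $u(w)=O(\rho^{-1/4})$, and $u=0$. Then $\Im f$ vanishes on $O$, which is impossible.
\end{proof}

\subsection{Convergence of the trajectories}
From now on Assumptions \ref{A1}--\ref{A3} are in force. We treat the two regimes together.
\begin{itemize}
\item In the macroscopic regime, let $r=1$, $f=F$ and $f_N=\sigma^{-1}\sqrt NB$. The curves $\gamma_j^N$ are those of Theorem \ref{thm_macro}.
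\item In the mesoscopic regime, fix $\om\in\partial\D$, and let $f=g$ and $f_N(\zeta)=\sigma^{-1}\sqrt{Nr}\,B(\om(1+\ri r\zeta))$. Define $\gamma_j^N$ by $\la_j(\sigma\tau/\sqrt{Nr})=\om(1+\ri r\gamma_j^N(\tau))$.
\end{itemize}
In both cases, $f_N(\gamma_j^N(\tau))=\tau$ for $|\tau|\le\sqrt{Nr}/\sigma$. Since $\sqrt NB=F_N/(1+F_N/\sqrt N)$, Proposition~\ref{prop_clt} shows that $f_N\to f$ in law. By Skorokhod's theorem we may assume that the convergence is almost sure, simultaneously for two values of $\om$ if needed. The function $f_N$ determines $B$, so the estimates of Section \ref{sec_traj} remain valid under this coupling.

Enumerate the zeros of $f$ measurably. They are simple, so by Hurwitz's theorem each zero $a$ is approached by exactly one zero of $f_N$. Let $\gamma^N_{(a)}$ be the curve $\gamma_j^N$ through that zero.

\begin{proposition}\label{prop_conv}
For each zero $a$ of $f$, we have $\gamma^N_{(a)}\to\gamma_a$ in $\Cur$, in probability.
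\end{proposition}

\begin{proof}
Fix $T$. On the compact arc $\gamma_a([-T,T])$, the function $f$ is injective and $f'\ne0$, so $f$ is univalent on a neighbourhood of it. For large $N$, $f_N$ then has a holomorphic inverse branch near $[-T,T]$, which converges to that of $f$. Its values are simple solutions of $f_N=\tau$, so by continuity it agrees with $\gamma^N_{(a)}$ on $[-T,T]$. Thus $\gamma^N_{(a)}\to\gamma_a$ in $C^1([-T,T])$.

It remains to show that the length of $\gamma^N_{(a)}$ over $|\tau|\ge T$ is small in probability, as $N\to\infty$ and then $T\to\infty$. Consider the mesoscopic regime, where the domain of $f_N$ is $\Omega_N=D(\ri/r,1/r)\subset\HH$. Given $\eta\in(0,1)$, we choose $R$, $h$ and $T$ in turn, so that each of the following has probability at least $1-\eta$ for large $N$.
\begin{enumerate}
\item $\gamma_a$ is contained in $D(0,R-2)$.
\item Every $\gamma_j^N$ has length at most $\eta$ in the part of $D(0,R)$ within distance $h$ of $\partial\Omega_N$. This is Theorem \ref{thm_layer}(i) at the scales $rh$ and $rR$.
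\item $|f_N|<T$ on the compact set $\{|\zeta|\le R,\ \Im\zeta\ge h\}$.
\end{enumerate}
On these events, the points $\gamma^N_{(a)}(\pm T)$ lie in $D(0,R-1)$ for large $N$. For $|\tau|\ge T$ the curve avoids the set in (3). As long as it stays in $D(0,R)$, it is therefore in the region of (2), where it travels at most $\eta$. So it never leaves $D(0,R)$, and its length over $|\tau|\ge T$ is at most $\eta$.

In the macroscopic regime the argument is the same, with $\D$ in place of $D(0,R)$ and $\{d\ge h\}$ as the compact set, and step (1) is not needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_macro}]
Apply Theorem \ref{thm_layer}(ii) with $R=4$ and exponent $\frac12$. Outside an event of probability $O(h)$, every $\gamma_a$ with $d(a)\le h$ and every $\la_j$ with $d_j\le h$ has length at most $2\sqrt h$. As $F$ has finitely many zeros in $\{d>h\}$, this and Proposition \ref{prop_curves} prove the first part.

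If $2\sqrt h\le\eps$, then outside the same event only the zeros in $\{d>h\}$ contribute to the two sums. Almost surely $F$ has no zero of depth exactly $h$. For large $N$, the zeros of $f_N$ and of $F$ in $\{d>h\}$ are thus in bijection, and the zero at the origin corresponds to $\la_1$. We apply Proposition \ref{prop_conv} to these finitely many curves and then let $h\to0$.
\end{proof}

\subsection{The law of shapes and lengths}
To a zero $a=x+\ri y$ of $g$ we attach the shape
\[
\Gamma_a(\tau)=\frac{\gamma_a(\tau/\sqrt y)-x}y.
\]
Replacing $g$ by $\sqrt s\,g(x_0+s\,\cdot)$ moves the zeros by an affine map and does not change their shapes. So, for each Borel set of $\Cur$, the intensity of the zeros with shape in that set is affine invariant, hence a multiple of $y^{-2}\dd x\,\dd y$. By Lemma \ref{lem_KR}, there is a unique law of a random curve $\Gamma$ such that
\begin{equation}\label{palm}
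\E\sum_a\psi(a,\Gamma_a)=\int_\HH\E\,\psi(x+\ri y,\Gamma)\,\frac{\dd x\,\dd y}{4\pi y^2}
\end{equation}
for all measurable $\psi\ge0$.

\begin{lemma}\label{lem_mean}
$\E L(\Gamma)=2\kappa$.
\end{lemma}

\begin{proof}
We compute the mean nodal length in $A=[0,1]\times[1,\re]$ in two ways. By Lemma \ref{lem_KR} it is $\kappa/(2\pi)$. By Proposition \ref{prop_curves}, the curves $\gamma_a$ partition the nodal set. So by \eqref{palm} it also equals
\[
\E\int_\Gamma\bigg(\int_\HH\mathbf 1_A(x+y\zeta)\,y\,\frac{\dd x\,\dd y}{4\pi y^2}\bigg)|\dd\zeta|.
\]
For every $\zeta\in\HH$, the inner integral is $\int\mathbf 1_{[1,\re]}(y\Im\zeta)\frac{\dd y}{4\pi y}=\frac1{4\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_meso}]
(i) Take a continuous $\chi\ge0$ with compact support and integral $1$, and set
\[
Y_\theta=\sum_j\chi\big(r^{-1}\arg(\om_j\re^{-\ri\theta})\big)\,\psi(d_j/r,\Gamma_j).
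\]
For large $N$ we have $\int_0^{2\pi}Y_\theta\,\dd\theta=r\sum_j\psi(d_j/r,\Gamma_j)$. Only indices with $\la_j(0)\in D(\re^{\ri\theta},Cr)$ and $L_j\ge2d_j\ge cr$ contribute to $Y_\theta$. By Lemma \ref{lem_counts}, $Y_\theta$ is bounded in $L^4$, uniformly in $\theta$ and $N$.

Use the coupling above with $\om=\re^{\ri\theta}$. If $\gamma_j^N(0)\to a=x+\ri y$, then $d_j/r\to y$ and $\om_j/\om=1+\ri rx+o(r)$. By \eqref{shape},
\[
\Gamma_j(\tau)=\frac1{\ri d_j}\Big(\frac\om{\om_j}\Big(1+\ri r\gamma_j^N\big(\tau\sqrt{r/d_j}\big)\Big)-1\Big).
\]
Time dilations act continuously on $\Cur$, so Proposition \ref{prop_conv} gives $\Gamma_j\to\Gamma_a$. Therefore $Y_\theta$ converges in law to $Y=\sum_a\chi(\Re a)\psi(\Im a,\Gamma_a)$. For $\theta\ne\theta'$, the pair $(Y_\theta,Y_{\theta'})$ converges to two independent copies of $Y$. Hence $\E Y_\theta\to\E Y$ and $\E Y_\theta Y_{\theta'}\to(\E Y)^2$. By dominated convergence, $\int_0^{2\pi}Y_\theta\,\dd\theta\to2\pi\E Y$ in $L^2$. By \eqref{palm}, this is the claimed limit.

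(ii) Let $\Phi(\gamma)$ be either $L(\gamma)$ or $|\gamma(+\infty)-\gamma(-\infty)|$. It is continuous on $\Cur$, and $\Phi(\la_j)=d_j\Phi(\Gamma_j)\le L_j$. By \eqref{tails}, the indices with $d_j/r\notin[\delta,1/\delta]$ contribute $O(\delta)$ to the expectation of $r\,\#\{j:\Phi(\la_j)>r\}$. The indicator of $\{\delta\le s\le1/\delta,\ s\Phi(\gamma)>1\}$ lies between continuous functions whose integrals in (i) are arbitrarily close, because $\dd s$ has no atoms. Applying (i) and letting $\delta\to0$, we obtain in $L^1$
\[
r\,\#\{j:\Phi(\la_j)>r\}\longrightarrow\int_0^\infty\PP\big(s\Phi(\Gamma)>1\big)\frac{\dd s}{2s^2}=\frac12\E\,\Phi(\Gamma).
\]
For $\Phi=L$ the limit is $\kappa$, by Lemma \ref{lem_mean}. The curve $\Gamma$ passes through $\ri$ and has distinct real endpoints, so $0<\kappa'<\kappa$.

(iii) Write $\sum_jL_j=\int_0^\infty\#\{j:L_j>r\}\,\dd r$, and let $A=\log\log N$. Since (ii) holds along every mesoscopic sequence, it holds uniformly for $r\in[A/N,1/A]$. This range contributes $(\kappa+o(1))\log N$ in $L^1$. The range $r<A/N$ contributes at most $A$. By \eqref{tails}, $\E\#\{j:L_j>r\}\le C/r$ on $[1/A,1]$, so this range contributes $O(\log A)$ in expectation. The range $r>1$ contributes at most $\#\{j:L_j>1\}\max_jL_j$, which is tight by Theorem \ref{thm_macro}.
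\end{proof}

\section{Particulars of the circular \texorpdfstring{$\beta$}{beta}-ensembles}\label{sec_beta}

In the circular $\beta$-ensemble, the eigenangles have density proportional to $\prod_{j<l}|\mu_j-\mu_l|^\beta$. Assumption \ref{A1} holds for the CUE with any unit vector $v$, and for the COE with any real one. For general $\beta$, Killip and Nenciu \cite{KN} construct unitary matrices with this eigenvalue density whose spectral weights at $v=e_1$ are independent of the spectrum and Dirichlet with parameters $\beta/2$. The following bound shows that Theorems \ref{thm_macro}--\ref{thm_rigid} apply to all these models. Its proof adapts to the circle the loop equation argument of Bourgade, Mody and Pain \cite{BMP}.

\begin{proposition}
For the circular $\beta$-ensemble, $\|m(z)\|_p\le C_p/d(z)$ whenever $Nd(z)\ge1$. In particular, Assumptions \ref{A2} and \ref{A3}(a) hold.
\end{proposition}

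\begin{proof}
Let $d=d(z)$, $k_j=(\mu_j+z)/(\mu_j-z)$, $T=\sum_jk_j=N+2m(z)$ and $Q=T^2-N^2$. One checks that
\[
\partial_{\theta_j}k_j=\tfrac\ri2(1-k_j^2),\qquad(k_j-k_l)\cot\frac{\theta_j-\theta_l}2=\ri(1-k_jk_l).
\]
For a smooth periodic function $\Psi$ of the angles, integrate $\sum_j\partial_{\theta_j}(k_j\Psi)$ by parts against the density. This gives
\[
\frac\beta4\,\E[Q\Psi]=\frac{2-\beta}4\,\E\Big[\Psi\sum_j(1-k_j^2)\Big]-\ri\,\E\sum_jk_j\partial_{\theta_j}\Psi.
\]
We have $|k_j|\le2/d$ and $\sum_j|1-k_j^2|\le4\Re T/d\le4|T|/d$. For an integer $q\ge1$, the choice $\Psi=Q^{q-1}\bar Q^q$ yields
\[
\E|Q|^{2q}\le C\,\E\Big[|Q|^{2q-1}\frac{|T|}d+|Q|^{2q-2}\frac{|T|^2}{d^2}\Big].
\]
By H\"older's inequality, $\|Q\|_{2q}\le C\|T\|_{2q}/d$. Since $\|T\|_{2q}^2\le N^2+\|Q\|_{2q}$ and $1/d\le N$, it follows that $\|T\|_{2q}\le CN$ and $\|Q\|_{2q}\le CN/d$. Finally, $\Re T>0$ gives $|Q|=2|m(z)|\,|T+N|\ge2N|m(z)|$.
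\end{proof}

\section*{Appendix: other spectra}

The limits in Theorems \ref{thm_macro} and \ref{thm_meso} require neither level repulsion nor a random spectrum. In both examples below, $v$ is uniform on the sphere and independent of $U$.

First, let the $\mu_j$ be independent and uniform. Then $m(z)$ is a sum of independent centred terms with $\E|b_j|^2\le1/d$ and $|b_j|\le1/d$, where $d=d(z)$. For $p\ge2$ and $Nd\ge1$, Rosenthal's inequality gives
\[
\E|m(z)|^p\le C\big((N/d)^{p/2}+Nd^{1-p}\big)\le C(N/d)^{p/2}.
\]
So Assumptions \ref{A2} and \ref{A3}(b) hold.

Secondly, let $U$ be deterministic with simple spectrum. Suppose that, for some $\alpha\in[0,\frac12)$, every arc $I$ of the circle satisfies
\[
\Big|\#\{j:\mu_j\in I\}-\frac{N|I|}{2\pi}\Big|\le C(1+N|I|)^\alpha.
\]
The function $z/(\re^{\ri\theta}-z)$ has mean zero in $\theta$. Integrating by parts, with angles measured from $\arg z$, we get for $Nd\ge1$
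\[
|m(z)|\le C\int_{-\pi}^\pi\frac{(1+N|\theta|)^\alpha}{d^2+\theta^2}\,\dd\theta\le C(Nd)^{\alpha-\frac12}\sqrt{N/d}.
\]
So Assumptions \ref{A2} and \ref{A3}(a) hold. For instance, the cyclic shift on $\C^N$, perturbed in a uniformly random direction, has the same limit trajectories as the CUE and the same constant $\kappa$.

\end{document}
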